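# The null supersymmetric solutions of general gauged N=2, d=4 supergravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the null supersymmetric solutions of N=2, d=4 supergravity with any number of vector multiplets and hypermultiplets and an arbitrary gauging. Each is a one-parameter family of solutions of a first-order system on a surface, completed by linear equations. The system looks overdetermined, but we prove that it is compatible and that every real-analytic family extends locally to a supergravity solution. For the ungauged theory with vector multiplets we integrate all the equations, for any prepotential, in terms of free holomorphic functions.

## 1 Introduction and main results

The supersymmetric solutions of N=2, d=4 supergravity are timelike or null, according to the norm of the Killing vector built from the Killing spinor. Following Tod's work on the pure theory [1], Meessen and Ortín characterized both classes for the ungauged theory with vector multiplets [2]. Later work treated ungauged hypermultiplets [3], Abelian Fayet–Iliopoulos gaugings [4–6] and non-Abelian gaugings without hypermultiplets [7]. For gauged theories with both kinds of matter, the timelike class was obtained in Ref. [8].

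Two problems remain in the null class. The first is the general gauged theory. Klemm and Zorzan [6] wrote its Killing spinor equations in components and found a twist-free null Killing vector, but went on only with Fayet–Iliopoulos gaugings without hypermultiplets. We know of no later completion. The second is already present in Ref. [2], where the null class is reduced to differential equations that are integrated only in special cases. We solve both problems.

Consider a theory with $n_V$ vector multiplets and $n_H$ hypermultiplets. A null Killing spinor defines an $SU(2)$-valued field $\mathsf g$. After rotation by $\mathsf g$, the $SU(2)$ connection and momentum maps are

$$
\mathbb A=\begin{pmatrix}\frac i2B&\vartheta\\-\bar\vartheta&-\frac i2B\end{pmatrix},\qquad
\mathbb P_\Lambda=\begin{pmatrix}\frac i2p_\Lambda&w_\Lambda\\-\bar w_\Lambda&-\frac i2p_\Lambda\end{pmatrix}. \tag{1.1}
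$$

Let $\theta^\alpha$ and $\kappa^\alpha_\Lambda$ be the first doublet components of $Dq$ and of the hyperscalar Killing vectors in this frame. With $\mathcal Q$ and $\mathcal P_\Lambda$ the Kähler connection and momentum map, set

$$
\mathcal B=\mathcal Q+B,\qquad \mu_\Lambda=\mathcal P_\Lambda+p_\Lambda,\qquad \mathsf I={\rm Im}\,\mathcal N .
$$

A centred dot contracts the index $\Lambda$ and an overdot denotes $\partial_u$. The rest of the notation is fixed in Section 2 and the appendices. All our results are local.

**1. Classification.** A smooth configuration has a null Killing spinor if and only if, in suitable coordinates and gauge, the following conditions hold. The metric is

$$
ds^2=2e^{2\chi}du\,(dv+H\,du+\omega)-2e^{2U}dz\,d\bar z,\qquad \omega=\omega_zdz+\omega_{\bar z}d\bar z, \tag{1.2}
$$

with $A_v=0$, and no field, including $\mathsf g$, depends on $v$. At each value of $u$ the fields solve the *transverse system*, in which $\lambda=e^U/\sqrt2$:

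$$\partial_z\chi=\lambda\,\mathcal L\cdot w, \tag{1.3a}$$
$$\mathcal B_z=i\partial_z(U-\chi), \tag{1.3b}$$
$$\vartheta_z=0,\qquad \vartheta_{\bar z}=-i\lambda\,\bar{\mathcal L}\cdot\mu, \tag{1.3c}$$
$$D_{\bar z}Z^i=-\lambda\,\bar f^{\,i}\cdot\bar w, \tag{1.3d}$$
$$\theta^\beta_{\bar z}=\lambda\,\bar{\mathcal L}\cdot\bar\kappa_\alpha\,\mathbb C^{\alpha\beta}, \tag{1.3e}$$
$$F_{z\bar z}=-\tfrac i2\lambda^2\,\mathsf I^{-1}\mu . \tag{1.3f}$$

Finally,

$$\Phi\equiv\bar\vartheta_u+2\lambda^{-1}\mathcal L\cdot\mathsf IF_{u\bar z}=0, \tag{1.4a}$$
$$(d\omega)_{z\bar z}=2ie^{2U-2\chi}\mathcal B_u . \tag{1.4b}$$

Such a configuration solves all the field equations if and only if

$$\mathcal E_\Lambda\equiv(D\mathbf F_\Lambda)_{uz\bar z}+\tfrac i2\lambda^2\,(2\mathcal B_u\mu_\Lambda-j_{\Lambda u})=0, \tag{1.5a}$$

$$
\begin{aligned}
{\rm Re}\,\partial_{\bar z}\big[e^{2\chi}(\partial_zH-\dot\omega_z)\big]={}&e^{2U}\big[\ddot U+\dot U^2-2\dot U\dot\chi-\mathcal B_u^2+|D_uZ|^2+|\theta_u|^2\big]\\
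&-4F_{uz}\cdot\mathsf IF_{u\bar z}.
\end{aligned}\tag{1.5b}
$$

Here $j_\Lambda$ is the matter current (2.2) and $\mathbf F_\Lambda$ is the part (4.6) of the dual field strength. Given the transverse fields, Eqs. (1.4) and (1.5) are successively linear in $A_u$, $\omega$ and $H$.

**2. Existence.** Write $z=x+iy$. For every gauging, arbitrary real-analytic values of the scalars on $y=0$ extend to a family of solutions of (1.3). Every real-analytic family extends to a solution of (1.4) and (1.5), with no restriction on its $u$-dependence. The general real-analytic solution is determined by $4n_V+4n_H+2$ free real functions of $(x,u)$ and finitely many functions of $u$.

**3. Closed form.** In the ungauged theory with $n_H=0$, let $\mathcal F$ be the prepotential, $N={\rm Im}\,\mathcal F_{\Lambda\Sigma}$, and $\mathsf h(a,b)=i\langle a|\bar b\rangle$. Choose a complex function $\phi(u)$ and functions $\mathcal X^\Lambda,\nu_i,\psi$ that are holomorphic in $z$ and smooth in $u$. The $\mathcal X^\Lambda$ must lie in the domain of the theory, and we label them so that $\mathcal X^0\neq0$. Set

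$$
\begin{gathered}
Z^i=\mathcal X^i/\mathcal X^0,\qquad \Omega=(\mathcal X^\Lambda,\partial_\Lambda\mathcal F),\qquad Y=\int\Omega\,dz,\\
\nu_0=-\int Z^i\partial_z\nu_i\,dz,\qquad a=-N^{-1}{\rm Im}\,\nu .
\end{gathered}\tag{1.6}
$$

Every smooth null supersymmetric solution is of the form

$$
\begin{aligned}
ds^2&=2du\,(dv+H_0\,du)-2\,\mathsf h(dY,dY),\\
H_0&=2|\phi|^2\,\mathsf h(Y,Y)+2\,a\cdot Na+\psi+\bar\psi,\\
(F^\Lambda,F_\Lambda)&=du\wedge d\big[\bar\phi Y+\phi\bar Y+(a^\Lambda,\ \nu_\Lambda+\mathcal F_{\Lambda\Sigma}a^\Sigma)\big],
\end{aligned}\tag{1.7}
$$

where $dY=\Omega\,dz+\dot Y\,du$. Conversely, every such choice gives a null supersymmetric solution.

The timelike analysis of Ref. [8] and the first result together cover both classes for the gauged theories considered there. Adapting the $SU(2)$ frame to the Killing spinor is a device familiar from domain walls [9]. It makes part of our problem resemble the N=1 classification [10], and strings obtained by truncation to N=1 appear in Ref. [11]. Eqs. (1.3c) and (1.4a) come from the second gravitino and have no N=1 counterpart. Their compatibility with the other equations is the main issue in the second result.

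Section 2 describes the theory and Section 3 sets up the Killing spinor equations. Sections 4, 5 and 6 prove the three results in turn. The appendices collect the geometric identities.

## 2 Gauged N=2, d=4 supergravity

We use the theory of Refs. [12,13], normalized as in Ref. [8] with unit gauge coupling and signature $(+---)$. The bosonic Lagrangian is

$$
R+2\mathcal G_{i\bar j}D_\mu Z^iD^\mu\bar Z^{\bar j}+2\mathsf H(D_\mu q,D^\mu q)+2F_{\mu\nu}\cdot\mathsf IF^{\mu\nu}-2F_{\mu\nu}\cdot\mathsf R\star\!F^{\mu\nu}-V, \tag{2.1}
$$

where $\mathcal N=\mathsf R+i\mathsf I$ and $\mathsf I<0$. We will not need the form of $V$. If the gauge group shifts $\mathsf R$, the Chern–Simons-like term of Ref. [12] is understood. We work in an electric frame, which is no restriction since every embedding-tensor gauging has one [14].

We use two-component spinors with the conventions of Ref. [15], writing

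$$F_{AA'BB'}=\varphi_{AB}\bar\varepsilon_{A'B'}+{\rm c.c.}$$

The dual field strength $F_\Lambda$ is the real 2-form whose spinor is $(\bar{\mathcal N}\varphi)_\Lambda$. A dyad with $o_A\iota^A=1$ gives the tetrad $l=o\bar o$, $n=\iota\bar\iota$, $m=o\bar\iota$, $\bar m=\iota\bar o$. We orient spacetime by ${\rm vol}(l,n,m,\bar m)=i$.

The Maxwell equations are

$$
DF_\Lambda=\tfrac14\,{\rm vol}(j_\Lambda^\sharp,\cdot,\cdot,\cdot),\qquad
j_\Lambda=\mathcal G_{i\bar j}k^i_\Lambda D\bar Z^{\bar j}+\kappa^\alpha_\Lambda\bar\theta_\alpha+{\rm c.c.}, \tag{2.2}
$$

where $D$ acts on the symplectic vector $(F^\Lambda,F_\Lambda)$. For a null vector $X$, the Einstein equations give

$$
{\rm Ric}(X,X)=2|D_XZ|^2+2|\theta(X)|^2+4\,F_{X\mu}\cdot\mathsf IF_X{}^\mu . \tag{2.3}
$$

Our Ric is minus the tensor $R_{\mu\nu}$ of Ref. [2].

Put $\mathbb P_{IJ}=\mathbb P_I{}^K\varepsilon_{JK}$, with complex conjugate $\bar{\mathbb P}^{IJ}$, and $\varepsilon_{12}=\varepsilon^{12}=1$. The Killing spinor equations (KSEs) are

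$$
\sqrt2\,\big(\nabla+\tfrac i2\mathcal Q+\mathbb A\big)_{AA'}\epsilon_{IB}=\mathcal L\cdot\big(\mathbb P_{IJ}\,\varepsilon_{AB}+4\varepsilon_{IJ}\,\mathsf I\varphi_{AB}\big)\bar\epsilon^J_{A'}, \tag{2.4a}
$$
$$
\sqrt2\,D_{AA'}Z^i\,\bar\epsilon^{IA'}=-\bar f^{\,i}\cdot\big[(\bar{\mathbb P}^{IJ}-\tfrac i2\varepsilon^{IJ}\mathcal P)\epsilon_{JA}+4\varepsilon^{IJ}\,\mathsf I\varphi_{AB}\epsilon^B_J\big], \tag{2.4b}
$$
$$
\sqrt2\,\theta^\alpha_{I\,AA'}\,\bar\epsilon^{IA'}=-\bar{\mathcal L}\cdot\kappa^\alpha_I\,\varepsilon^{IJ}\epsilon_{JA}. \tag{2.4c}
$$

These are Eqs. (2.1)–(2.3) of Ref. [8] in two-component form, with constant phases absorbed into the fields. The signs of the connections and momentum maps, which vary in the literature, are fixed in the appendices. The cancellations of Section 5 provide an independent check of the relative coefficients.

## 3 Supersymmetric configurations: general setup

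### 3.1 The adapted frame

In the null class the two spinors $\epsilon_I$ are proportional, so $\epsilon_{IA}=\mathsf g_I{}^1o_A$ with $\mathsf g\in SU(2)$. We rotate every doublet by $\mathsf g^{-1}$. If $\mathbb A_0$ is the connection in the original frame, the rotated one is

$$
\mathbb A=\mathsf g^{-1}\mathbb A_0\,\mathsf g+\mathsf g^{-1}d\mathsf g . \tag{3.1}
$$

Equations for $B$ and $\vartheta$ are therefore differential equations for $\mathsf g$.

Now $\epsilon_1=o$ and $\epsilon_2=0$. Define

$$
r=\mathcal L\cdot\mu=\mathcal L\cdot p,\qquad s=\mathcal L\cdot w/\sqrt2,\qquad T_{AB}=2\sqrt2\,\mathcal L\cdot\mathsf I\varphi_{AB},
$$

where the two expressions for $r$ agree by (A.4). The KSEs become

$$(\nabla+\tfrac i2\mathcal B)_{AA'}o_B=s\,\varepsilon_{AB}\bar o_{A'}, \tag{3.2a}$$
$$\bar\vartheta_{AA'}o_B=\big(\tfrac{i}{2\sqrt2}\,r\,\varepsilon_{AB}+T_{AB}\big)\bar o_{A'}, \tag{3.2b}$$
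$$\sqrt2\,D_{AA'}Z^i\,\bar o^{A'}=-\bar f^{\,i}\cdot\bar w\;o_A, \tag{3.2c}$$
$$\bar f^{\,i}\cdot\big(\mathsf I\varphi_{AB}o^B-\tfrac i8\mu\,o_A\big)=0, \tag{3.2d}$$
$$\sqrt2\,\theta^\beta_{AA'}\,\bar o^{A'}=\bar{\mathcal L}\cdot\bar\kappa_\alpha\,\mathbb C^{\alpha\beta}\,o_A . \tag{3.2e}$$

### 3.2 Killing spinor identities

Let $\mathsf E^g,\mathsf E^A,\mathsf E^Z,\mathsf E^q$ be the Euler–Lagrange expressions of the bosonic fields. On a configuration with a Killing spinor they obey the Killing spinor identities [16]. For the present theory these are Eqs. (2.4)–(2.6) of Ref. [8]. With nonzero constants $c_1,c_2$, they read

$$
\begin{gathered}
\mathsf E^g_{\mu\,AA'}\bar\epsilon^{IA'}=c_1\,\varepsilon^{IJ}\,\mathcal L\cdot\mathsf E^A_\mu\,\epsilon_{JA},\qquad
\mathsf E^{Z\,i}\,\bar\epsilon^I_{A'}=c_2\,\varepsilon^{IJ}\,\bar f^{\,i}\cdot\mathsf E^A_{BA'}\,\epsilon_J^B,\\
\theta^\alpha_I(\mathsf E^q)\,\bar\epsilon^I=0 .
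\end{gathered}\tag{3.3}
$$

In the adapted frame the left-hand sides of the first two identities involve only $I=1$, and the right-hand sides only $I=2$. Each side thus vanishes separately.

It follows that $\mathsf E^Z=0$. Also $\mathsf E^q=0$, since this vector is real. Because $(\mathcal L,\bar f^{\,i})$ is a basis of $\mathbb C^{n_V+1}$, the Maxwell expressions vanish when contracted with $l$ and $m$, and by reality with $\bar m$. The same contractions of $\mathsf E^g$ vanish. Only $\mathsf E^A_\Lambda(n)$ and $\mathsf E^g(n,n)$ remain to be imposed.

## 4 The null case

### 4.1 The metric

Eq. (3.2a) gives

$$\nabla_\mu l_\nu=2l_{[\mu}(s\bar m+\bar sm)_{\nu]}.$$

So $l$ is a null Killing vector with $l^\flat\wedge dl^\flat=0$. Choose coordinates with $l=\partial_v$ and $l^\flat=e^{2\chi}du$. For each $u$, choose an isothermal coordinate $z$ on the remaining two dimensions. This gives the metric (1.2).

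Null rotations about $l$, and a change of the phase of $o$ absorbed into $\mathsf g$, bring the tetrad to

$$
l=\partial_v,\qquad n=e^{-2\chi}(\partial_u-H\partial_v),\qquad m=e^{-U}(\partial_z-\omega_z\partial_v). \tag{4.1}
$$

Write $\nabla_Xo=\Gamma(X)\,o+\Gamma'(X)\,\iota$. For any metric (1.2) we have

$$
\nabla_Xl=X(\chi)\,l-l^\flat(X)\,\nabla\chi,\qquad
[m,\bar m]=\bar m(U)\,m-m(U)\,\bar m-e^{-2U}(d\omega)_{z\bar z}\,l .
$$

The first formula determines $\Gamma'$ and ${\rm Re}\,\Gamma$. The Koszul formula for $\Gamma-\bar\Gamma=-g(\nabla m,\bar m)$ determines ${\rm Im}\,\Gamma$. The result is

$$
\begin{gathered}
\Gamma'=m(\chi)\,l^\flat,\qquad \Gamma(l)=0,\qquad \Gamma(n)=-\tfrac14e^{-2U}(d\omega)_{z\bar z},\\
\Gamma(m)=\tfrac12m(\chi+U),\qquad \Gamma(\bar m)=\tfrac12\bar m(\chi-U).
\end{gathered}\tag{4.2}
$$

### 4.2 Solving the Killing spinor equations

We contract (3.2) with the dyad in all possible ways, so every step is an equivalence. The labels 0 and 1 denote contraction with $o$ and $\iota$.

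Eq. (3.2a) says that $\Gamma'=s\,l^\flat$, and that $\Gamma+\frac i2\mathcal B$ equals $s$ on $m$ and vanishes on $l,n,\bar m$. By (4.2), this is equivalent to $\mathcal B_v=0$ together with (1.3a), (1.3b) and (1.4b).

Eq. (3.2b) is equivalent to

$$
\bar\vartheta(l)=\bar\vartheta(\bar m)=0,\quad \bar\vartheta(m)=\frac{ir}{\sqrt2},\quad \bar\vartheta(n)=T_{11},\quad T_{00}=0,\quad T_{01}=\frac{ir}{2\sqrt2}. \tag{4.3}
$$

The last two conditions and (3.2d) are the components, along the basis $(\mathcal L,\bar f^{\,i})$, of

$$
\varphi_{00}=0,\qquad \mathsf I\varphi_{01}=\tfrac i8\mu . \tag{4.4}
$$

We have $\varphi_{00}=F(l,m)$ and $2\varphi_{01}=F(l,n)+F(\bar m,m)$, and $\mu$ is real. Hence (4.4) is equivalent to $F(l,\cdot)=0$ and (1.3f). Since $\varphi_{11}=F(\bar m,n)$, the rest of (4.3) is $\vartheta_v=0$, (1.3c) and (1.4a).

Eqs. (3.2c) and (3.2e) give $D_vZ=D_vq=0$, (1.3d) and (1.3e).

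Finally, choose the gauge $A_v=0$. The conditions $F(l,\cdot)=0$ and $D_vZ=D_vq=0$ say that $A$, $Z$ and $q$ do not depend on $v$. By (3.1), the conditions $\mathcal B_v=\vartheta_v=0$ then say the same of $\mathsf g$.

This proves that (1.2)–(1.4) are necessary and sufficient. The Killing spinor is $\epsilon_I=\mathsf g_I{}^1o$.

### 4.3 Equations of motion

Eq. (4.4) gives $F_\Lambda(l,n)=\frac14\mu_\Lambda$. The dual field strength is therefore

$$
F_\Lambda=\mathbf F_\Lambda+\tfrac14e^{2\chi}\mu_\Lambda\,(dv+\omega)\wedge du, \tag{4.5}
$$

where $\mathbf F_\Lambda$ has no $dv$ component and

$$
\mathbf F_{\Lambda\,z\bar z}=(\mathsf RF_{z\bar z})_\Lambda,\qquad
\mathbf F_{\Lambda\,uz}=(\mathcal NF_{uz})_\Lambda,\qquad
\mathbf F_{\Lambda\,u\bar z}=(\bar{\mathcal N}F_{u\bar z})_\Lambda . \tag{4.6}
$$

Evaluating (2.2) on $(n,m,\bar m)$ gives

$$
(D\mathbf F_\Lambda)_{uz\bar z}+\tfrac14e^{2\chi}\mu_\Lambda(d\omega)_{z\bar z}=\tfrac i4e^{2U}j_{\Lambda u}.
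$$

By (1.4b), this is (1.5a).

For the Einstein equation, put $\hat g=e^{-2\chi}g$, $\hat U=U-\chi$, $\hat n=\partial_u-H\partial_v$ and $\Pi_z=\partial_zH-\dot\omega_z$. The metric $\hat g$ is of Brinkmann type, and [2, Section 5.5]

$$
\widehat{\rm Ric}(\hat n,\hat n)=2e^{-2\hat U}{\rm Re}\,\partial_{\bar z}\Pi_z-\tfrac12e^{-4\hat U}(d\omega)_{z\bar z}^2-2\big(\ddot{\hat U}+\dot{\hat U}{}^2\big).
$$

The conformal factor adds $-2\hat\nabla^2\chi(\hat n,\hat n)+2\dot\chi^2$, where

$$
\hat\nabla^2\chi(\hat n,\hat n)=\ddot\chi-2e^{-2\hat U}{\rm Re}(\Pi_z\partial_{\bar z}\chi).
$$

Using (1.4b) once more, we find

$$
{\rm Ric}(\hat n,\hat n)=2e^{-2U}{\rm Re}\,\partial_{\bar z}(e^{2\chi}\Pi_z)+2\mathcal B_u^2-2\ddot U-2\dot U^2+4\dot U\dot\chi .
$$

Substitution in (2.3) gives (1.5b). By Section 3.2 no other equation is needed, and the first result is proved.

For an Abelian Fayet–Iliopoulos gauging, $p_\Lambda$ and $w_\Lambda$ are both proportional to the Fayet–Iliopoulos constants. Eqs. (1.3f) and (1.3d) then take the form of Eqs. (4.37) and (4.38) of Ref. [6].

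## 5 Existence of solutions

The equations are overdetermined in three ways. Both transverse derivatives of $\chi$ are prescribed, and so are both transverse components of $\vartheta$. Moreover, $A_u$ must satisfy (1.4a) as well as the $n_V+1$ equations (1.5a). We show that the extra conditions propagate.

### 5.1 Compatibility of the transverse system

At fixed $u$, assume (1.3b) and (1.3d–f), and define

$$
\sigma=d\chi-2\,{\rm Re}(\lambda\,\mathcal L\cdot w\,dz),\qquad \rho=\vartheta+i\lambda\bar r\,d\bar z .
$$

The remaining equations (1.3a,c) are $\sigma=\rho=0$. Write $\simeq$ for equality up to terms linear in the undifferentiated components of $\sigma$, $\rho$ and $\bar\rho$. We claim that

$$
d\sigma\simeq0,\qquad d\rho\simeq0 . \tag{5.1}
$$

Eq. (1.3b) gives

$$\partial_{\bar z}(\lambda\mathcal L\cdot w)=\lambda(D_{\bar z}+\partial_{\bar z}\chi)(\mathcal L\cdot w).$$

With (B.5) and (1.3d,e), this becomes

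$$
\partial_{\bar z}(\lambda\,\mathcal L\cdot w)\simeq\lambda^2\big(|\mathcal L\cdot w|^2+|r|^2-\mathcal G^{i\bar j}(f_i\cdot w)(\bar f_{\bar j}\cdot\bar w)-|\mathcal L\cdot\kappa|^2\big).
$$

The right-hand side is real, so $d\sigma\simeq0$.

For $\rho$, Eqs. (B.4) and (1.3b) give

$$
(d\rho+iB\wedge\rho)_{z\bar z}=\mathbb C_{\alpha\beta}\theta^\alpha_z\theta^\beta_{\bar z}+F_{z\bar z}\cdot w+i\lambda\big(\bar r\,\partial_z\chi+D_z\bar{\mathcal L}\cdot p+\bar{\mathcal L}\cdot D_zp\big). \tag{5.2}
$$

From (1.3d) and (A.2),

$$
D_{\bar z}\mathcal L=\lambda\big[\tfrac12\mathsf I^{-1}\bar w+(\mathcal L\cdot\bar w)\,\bar{\mathcal L}\big]. \tag{5.3}
$$

Put $K=\mathbb C_{\alpha\beta}(\mathcal L\cdot\kappa^\alpha)(\bar{\mathcal L}\cdot\kappa^\beta)$. By (1.3e,f), (5.3) and (B.6), the terms in (5.2) are

$$
\begin{aligned}
\mathbb C_{\alpha\beta}\theta^\alpha_z\theta^\beta_{\bar z}&=\lambda\,\bar{\mathcal L}\cdot\bar\kappa_\alpha\theta^\alpha_z,\\
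F_{z\bar z}\cdot w&=-\tfrac i2\lambda^2\,w\cdot\mathsf I^{-1}(\mathcal P+p),\\
D_z\bar{\mathcal L}\cdot p&=\lambda\big(\tfrac12w\cdot\mathsf I^{-1}p+r\,\bar{\mathcal L}\cdot w\big),\\
\bar{\mathcal L}\cdot D_zp&\simeq i\,\bar{\mathcal L}\cdot\bar\kappa_\alpha\theta^\alpha_z-i\lambda K-2\lambda\,r\,\bar{\mathcal L}\cdot w .
\end{aligned}
$$

The terms containing the unconstrained derivative $\theta_z$ cancel, leaving

$$
d\rho_{z\bar z}\simeq i\lambda^2\big[\bar r\,\mathcal L\cdot w-r\,\bar{\mathcal L}\cdot w-\tfrac12w\cdot\mathsf I^{-1}\mathcal P-iK\big].
$$

This vanishes by the equivariance identity (B.7), which proves (5.1).

### 5.2 Compatibility with the Maxwell equations

Now take any family of solutions of (1.3) and any $A_u$. Define $\mathcal D=\partial_z-iB_z+\partial_z\chi$. We claim that

$$
\mathcal L\cdot\mathcal E=i\lambda\big[\mathcal D\Phi-\lambda(\mathcal L\cdot\bar w)\,\bar\Phi\big]. \tag{5.4}
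$$

Let $\mathbf F=(F^\Lambda,\mathbf F_\Lambda)$, $\tau=\langle\mathbf F|\mathcal V\rangle$ and $\tau_i=\langle\mathbf F|\mathcal U_i\rangle$. Eqs. (4.6) and (1.3f) and the definition of $\Phi$ give

$$
\begin{aligned}
&\tau_{uz}=0,&&\tau_{u\bar z}=i\lambda(\bar\vartheta_u-\Phi),&&\tau_{z\bar z}=-\tfrac12\lambda^2r,\\
&\tau_{i\,u\bar z}=0,&&\tau_{i\,uz}=2if_i\cdot\mathsf IF_{uz},&&\tau_{i\,z\bar z}=\tfrac12\lambda^2f_i\cdot\mu .
\end{aligned}
$$

By the Bianchi identity, $\mathcal L^\Lambda D\mathbf F_\Lambda=D\tau-DZ^i\wedge\tau_i$. To evaluate its $uz\bar z$ component we need the $uz$ component of the conjugate of (B.4). With (1.3c,e), this reads

$$
(\partial_z-iB_z)\bar\vartheta_u=i\lambda(D_ur+\dot Ur-i\mathcal B_ur)-\lambda\,\mathcal L\cdot\kappa^\alpha\bar\theta_{\alpha u}-\bar w\cdot F_{uz}.
$$

Using also (1.3a,b) and (5.3), the four contributions are

$$
\begin{aligned}
D_u\tau_{z\bar z}&=-\tfrac12\lambda^2(D_ur+2\dot Ur),\\
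-D_z\tau_{u\bar z}&=i\lambda\mathcal D\Phi+\lambda^2(D_ur+\dot Ur-i\mathcal B_ur)+i\lambda^2\mathcal L\cdot(\kappa^\alpha\bar\theta_{\alpha u}-w\bar\vartheta_u)+i\lambda\,\bar w\cdot F_{uz},\\
-D_uZ^i\,\tau_{i\,z\bar z}&=-\tfrac12\lambda^2D_u\mathcal L\cdot\mu,\\
-D_{\bar z}Z^i\,\tau_{i\,uz}&=-i\lambda\,\bar w\cdot F_{uz}-i\lambda^2(\mathcal L\cdot\bar w)(\bar\Phi-\vartheta_u).
\end{aligned}
$$

In their sum, the terms that do not contain $\Phi$ or $\bar\Phi$ are

$$
\lambda^2\,\mathcal L\cdot\big[\tfrac12D_u\mu+i(\kappa^\alpha\bar\theta_{\alpha u}+\bar w\vartheta_u-w\bar\vartheta_u)-i\mathcal B_u\mu\big]
=\tfrac i2\lambda^2\,\mathcal L\cdot(j_u-2\mathcal B_u\mu),
$$

where we used (B.8). They cancel the last term in the definition of $\mathcal L\cdot\mathcal E$, which proves (5.4).

### 5.3 The free data

The scalar geometries and their Killing vectors are real-analytic, so we can use the Cauchy–Kovalevskaya theorem, with $u$ as an analytic parameter.

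**Normal form.** Every real-analytic family can be brought to the form

$$
A_y=0,\qquad\text{and}\qquad A_x=0,\quad U=\chi,\quad \mathcal B_x=0\quad\text{on }y=0 . \tag{5.5}
$$

To see this, choose for each $u$ a geodesic of $e^{2(U-\chi)}|dz|^2$, parametrized by arc length $x$. Its holomorphic extension in $x$ defines a new coordinate $z$. In this coordinate, $U-\chi$ and $\partial_y(U-\chi)$ vanish on $y=0$. Eq. (1.3b) is

$$
\mathcal B_x=\partial_y(U-\chi),\qquad \mathcal B_y=-\partial_x(U-\chi), \tag{5.6}
$$

so $\mathcal B_x=0$ there. The conditions on $A$ are a gauge choice.

**Transverse fields.** Prescribe $Z$ and $q$ freely on $y=0$, and prescribe $\chi$ and $\mathsf g$ at $x=y=0$. By (3.1), the conditions $\sigma_x=\rho_x=\mathcal B_x=0$ with $U=\chi$ form a system of ordinary differential equations. It determines $\chi$ and $\mathsf g$ along $y=0$.

Now consider (1.3d–f), (5.6) and $\sigma_y=\rho_y=0$. They can be solved for the $y$-derivatives of $Z,q,A_x,U,\mathsf g$ and $\chi$. Here we use that $X\mapsto\theta^\alpha(X)$ is a real-linear isomorphism from the quaternionic tangent space onto $\mathbb C^{2n_H}$. The resulting Cauchy problem has a unique analytic solution.

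Since $\sigma_y=\rho_y=0$, Eq. (5.1) is a homogeneous linear system of ordinary differential equations in $y$ for $\sigma_x$ and $\rho_x$. These vanish at $y=0$, and hence everywhere. All of (1.3) therefore holds.

**The potential $A_u$.** Take any analytic family of solutions of (1.3). The expressions $\mathcal E_\Lambda$ are imaginary and affine in $A_u$, with principal part $-2i\,\mathsf I\,\partial_z\partial_{\bar z}A_u$. They contain no $u$-derivative of $A_u$. So (1.5a) has a unique analytic solution for given $A_u$ and $\partial_yA_u$ on $y=0$. On that surface,

$$
\Phi=-\lambda^{-1}\mathcal L\cdot\mathsf I\,(\partial_x+i\partial_y)A_u+(\text{terms without derivatives of }A_u).
$$

The covector $\mathcal L\cdot\mathsf I$ is nonzero, and we label the vector fields so that its component $\Lambda=0$ does not vanish. Choose $A^i_u$ and $\partial_yA^i_u$ freely for $i=1,\dots,n_V$, and divide $\Phi=0$ by that component. The real part is a linear ordinary differential equation in $x$ for $A^0_u$. The imaginary part then determines $\partial_yA^0_u$.

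With these data, solve (1.5a). By (5.4), $\Phi$ obeys a homogeneous first-order system for which $y=0$ is non-characteristic, and its Cauchy data vanish. Hence $\Phi=0$ everywhere.

**The metric functions.** A shift of $v$ sets $\omega_y=0$ everywhere and $\omega_x=0$ on $y=0$. Eq. (1.4b) then determines $\omega_x$ by integration. Eq. (1.5b) determines $H$ from arbitrary values of $H$ and $\partial_yH$ on $y=0$.

The free real functions of $(x,u)$ number $2n_V+4n_H$ for the scalars, $2n_V$ for $A_u$ and $2$ for $H$. The remaining data are the values of $\chi$, $\mathsf g$ and $A^0_u$ at $x=y=0$, which depend only on $u$. This proves the second result.

In particular, the hyperscalars can depend on $z$ even without gauging. In that case (1.3c,e) describe a horizontal holomorphic curve in the twistor space of the quaternionic manifold. This corrects the statement in Ref. [3] that they depend only on $u$ in the null class. The c-map string in Section 4.4 of that paper is already an example, because its Killing spinors allow the choice $\epsilon_2=0$.

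## 6 The ungauged theory in closed form

We now set $n_H=0$ and remove the gauging. A prepotential exists after a constant symplectic rotation [17], and $N$ is then invertible.

### 6.1 The scalars

By (1.3a), $\chi=\chi(u)$, and we set it to zero by redefining $u$. The connection $\mathbb A$ is flat, and $\vartheta\propto du$ by (1.3c). Hence $B=d\alpha$ and $d(e^{i\alpha}\vartheta)=0$, so that

$$
\phi\equiv e^{-i\alpha}\bar\vartheta_u/\sqrt2
$$

depends only on $u$. Conversely, any $\alpha$ and $\phi(u)$ define a flat connection, and thus a field $\mathsf g$.

Put $\Omega=e^{U-i\alpha}\mathcal V$. Then

$$
\mathsf h(\Omega,\Omega)=e^{2U},\qquad d\Omega=(dU-i\mathcal B)\,\Omega+e^{U-i\alpha}\,\mathcal U_i\,dZ^i . \tag{6.1}
$$

Eqs. (1.3b,d) are equivalent to $\partial_{\bar z}\Omega=0$. So $\Omega$ is an arbitrary family of holomorphic curves in the special Kähler cone, as in (1.6).

### 6.2 The vector field strengths

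Eq. (1.3f) gives $F_{z\bar z}=0$. The Maxwell equations and Bianchi identities then say that

$$(F^\Lambda,F_\Lambda)=du\wedge d\mathcal A$$

for a real symplectic vector $\mathcal A$.

The duality relation (4.6) requires $\partial_{\bar z}\mathcal A\in{\rm span}(\bar{\mathcal V},\mathcal U_i)$. Eq. (1.4a) reads $\langle\partial_{\bar z}\mathcal A|\Omega\rangle=i\phi e^{2U}$, which fixes the component along $\bar{\mathcal V}$ to be $\phi\bar\Omega$. Therefore

$$
\mathcal A=\bar\phi Y+\phi\bar Y+\mathcal A_1,\qquad \partial_{\bar z}\mathcal A_1\in{\rm span}(\mathcal U_i). \tag{6.2}
$$

Write the real vector $\mathcal A_1$ as $(a^\Lambda,\ \nu_\Lambda+\mathcal F_{\Lambda\Sigma}a^\Sigma)$. Reality is equivalent to $a=-N^{-1}{\rm Im}\,\nu$, so $\nu$ and $\mathcal A_1$ determine each other.

The span of $\mathcal V$ and the $\mathcal U_i$ is the graph of $\mathcal F_{\Lambda\Sigma}$. Thus $\partial_{\bar z}\mathcal A_1$ lies in it exactly when $\partial_{\bar z}\nu=0$. Its component along $\mathcal V$ vanishes exactly when

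$$
0=\langle\partial_z\mathcal A_1|\Omega\rangle=\mathcal X\cdot\partial_z\nu , \tag{6.3}
$$

where we used $\mathcal X^\Lambda\mathcal F_{\Lambda\Sigma\Gamma}=0$. The general solution is the one in (1.6).

In Hodge-theoretic language, $\nu$ is a local normal function in the sense of Griffiths [18], and (6.3) is its horizontality condition.

### 6.3 The metric

From (6.1) and (A.1),

$$
\mathsf h(\dot\Omega,\Omega)=e^{2U}(\dot U-i\mathcal B_u),\qquad
\mathsf h(\dot\Omega,\dot\Omega)=e^{2U}\big(\dot U^2+\mathcal B_u^2-|\dot Z|^2\big).
$$

The first relation shows that $\omega_z=-\mathsf h(\Omega,\dot Y)$ solves (1.4b). Any other solution differs from this one by a shift of $v$.

For this choice, $2\,{\rm Re}\,\partial_{\bar z}\omega_z=-\partial_ue^{2U}$. With the second relation, Eq. (1.5b) reduces to

$$
\partial_z\partial_{\bar z}H=-\mathsf h(\dot\Omega,\dot\Omega)+2i\langle\partial_z\mathcal A|\partial_{\bar z}\mathcal A\rangle .
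$$

Set $H=H_0-\mathsf h(\dot Y,\dot Y)$. The metric then takes the form given in (1.7). By (6.2) the cross terms in the source vanish, so

$$
\partial_z\partial_{\bar z}H_0=2|\phi|^2\,\mathsf h(\Omega,\Omega)+2i\langle\partial_z\mathcal A_1|\partial_{\bar z}\mathcal A_1\rangle . \tag{6.4}
$$

The first term is $\partial_z\partial_{\bar z}$ of $2|\phi|^2\mathsf h(Y,Y)$. For the second, let a prime denote $\partial_z$, and let $\mathcal F'$ be the matrix $\partial_z\mathcal F_{\Lambda\Sigma}$. Differentiating $a\cdot Na={\rm Im}\,\nu\cdot N^{-1}{\rm Im}\,\nu$ gives

$$
\partial_z(a\cdot Na)=i\,a\cdot\big(\nu'+\tfrac12\mathcal F'a\big),
$$

and hence

$$
\partial_{\bar z}\partial_z(a\cdot Na)=i\,\partial_{\bar z}a\cdot(\nu'+\mathcal F'a)=i\langle\partial_z\mathcal A_1|\partial_{\bar z}\mathcal A_1\rangle .
$$

The general solution of (6.4) is therefore the $H_0$ of (1.7). All the steps are reversible, which proves the third result.

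The cosmic strings of Refs. [2,19] are the case $\phi=\nu=0$ with $\dot\Omega=0$. The function $a\cdot Na$ is the local analogue of the height of a normal function [20].

## A Special Kähler geometry

We follow Ref. [2]. The section and its derivatives are $\mathcal V=(\mathcal L,\mathcal N\mathcal L)$ and $\mathcal U_i=(f_i,\bar{\mathcal N}f_i)$. The symplectic product is $\langle a|b\rangle=a_\Lambda b^\Lambda-a^\Lambda b_\Lambda$. Up to conjugation and antisymmetry, the only nonzero products are

$$
\langle\mathcal V|\bar{\mathcal V}\rangle=-i,\qquad\langle\mathcal U_i|\bar{\mathcal U}_{\bar j}\rangle=i\mathcal G_{i\bar j}. \tag{A.1}
$$

With $\bar f^{\,i}=\mathcal G^{i\bar j}\bar f_{\bar j}$, the completeness relation is

$$
f_i^\Lambda\bar f^{\,i\Sigma}=-\tfrac12(\mathsf I^{-1})^{\Lambda\Sigma}-\bar{\mathcal L}^\Lambda\mathcal L^\Sigma . \tag{A.2}
$$

The gauging is given by $DZ=dZ+A\cdot k$, with $k^i_\Lambda=i\mathcal G^{i\bar j}\partial_{\bar j}\mathcal P_\Lambda$. The connection $\mathcal Q$ is the pulled-back Kähler connection plus $A\cdot\mathcal P$. The gauge algebra acts on symplectic vectors by matrices $t_\Lambda$, which act on the upper components in the adjoint representation. They satisfy

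$$
(t_\Lambda+i\mathcal P_\Lambda)\mathcal V=k^i_\Lambda\mathcal U_i,\qquad D\mathcal V=(d+i\mathcal Q+A\cdot t)\mathcal V=\mathcal U_iDZ^i . \tag{A.3}
$$

Every consistent gauging obeys [12,13]

$$
\mathcal L\cdot\mathcal P=0,\qquad\mathcal L\cdot k^i=0 . \tag{A.4}
$$

Differentiating the first of these gives $\mathcal L\cdot\partial_i\mathcal P=-f_i\cdot\mathcal P$. Together with (A.2) and (A.3), this implies

$$
\mathcal L^\Lambda t_\Lambda\bar{\mathcal L}=if_i\cdot\mathcal P\;\bar f^{\,i}=-\tfrac i2\mathsf I^{-1}\mathcal P . \tag{A.5}
$$

## B Quaternionic Kähler geometry

Let $\mathbb C_{\alpha\beta}=\mathbb C^{\alpha\beta}$ be the standard real symplectic matrix of size $2n_H$. The vielbein satisfies

$$
\bar\theta^I_\alpha=\varepsilon^{IJ}\mathbb C_{\alpha\beta}\theta^\beta_J,\qquad \mathsf H=\tfrac12\theta^\alpha_I\bar\theta^I_\alpha .
$$

On spacetime it is evaluated on $Dq=dq+A\cdot\mathsf k$, and $\kappa^\alpha_{\Lambda I}=\theta^\alpha_I(\mathsf k_\Lambda)$. The connection $\mathbb A$ includes the term $A\cdot\mathbb P$.

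The curvature, the definition of the momentum map, and its equivariance are [13]

$$(d\mathbb A+\mathbb A\wedge\mathbb A)_I{}^J=-\tfrac12\theta^\alpha_I\wedge\bar\theta^J_\alpha+F\cdot\mathbb P_I{}^J, \tag{B.1}$$
$$D\mathbb P_{\Lambda I}{}^J=\tfrac12\big(\kappa^\alpha_{\Lambda I}\bar\theta^J_\alpha-\theta^\alpha_I\bar\kappa^J_{\Lambda\alpha}\big), \tag{B.2}$$
$$\big([\mathbb P_\Lambda,\mathbb P_\Sigma]+(t_\Lambda\mathbb P)_\Sigma\big)_I{}^J=\tfrac12\big(\kappa^\alpha_{\Sigma I}\bar\kappa^J_{\Lambda\alpha}-\kappa^\alpha_{\Lambda I}\bar\kappa^J_{\Sigma\alpha}\big). \tag{B.3}$$

For $n_H=0$ these equations describe Fayet–Iliopoulos terms.

In the frame (1.1), put $\theta^\alpha=\theta^\alpha_1$ and $\kappa^\alpha=\kappa^\alpha_1$, so that $\bar\theta^2_\alpha=-\mathbb C_{\alpha\beta}\theta^\beta$. Let $D$ on $w$ include the term $iB$. The components of (B.1) and (B.2) that we use are

$$d\vartheta+iB\wedge\vartheta=\tfrac12\mathbb C_{\alpha\beta}\theta^\alpha\wedge\theta^\beta+F\cdot w, \tag{B.4}$$
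$$Dw=-\mathbb C_{\alpha\beta}\kappa^\alpha\theta^\beta+ip\,\vartheta, \tag{B.5}$$
$$Dp=-i(\kappa^\alpha\bar\theta_\alpha-\bar\kappa_\alpha\theta^\alpha)-2i(\bar w\vartheta-w\bar\vartheta). \tag{B.6}$$

The $(1,2)$ entry of (B.3) is

$$\mathbb C_{\alpha\beta}\kappa^\alpha_\Lambda\kappa^\beta_\Sigma=i(p_\Lambda w_\Sigma-w_\Lambda p_\Sigma)+(t_\Lambda w)_\Sigma .$$

Contracting it with $\mathcal L^\Lambda\bar{\mathcal L}^\Sigma$ and using (A.5) gives

$$
K=i\big(r\,\bar{\mathcal L}\cdot w-\bar r\,\mathcal L\cdot w\big)+\tfrac i2\,w\cdot\mathsf I^{-1}\mathcal P . \tag{B.7}
$$

Finally, $D\mathcal P=-i\mathcal G_{i\bar j}(k^iD\bar Z^{\bar j}-\bar k^{\bar j}DZ^i)$. Adding (B.6) and using (A.4), we obtain

$$
\mathcal L\cdot D\mu=i\,\mathcal L\cdot j-2i\,\mathcal L\cdot\big(\kappa^\alpha\bar\theta_\alpha+\bar w\vartheta-w\bar\vartheta\big). \tag{B.8}
$$

## References

1. K. P. Tod, Phys. Lett. B 121 (1983) 241.
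2. P. Meessen and T. Ortín, *The supersymmetric configurations of N=2, d=4 supergravity coupled to vector supermultiplets*, hep-th/0603099.
3. M. Hübscher, P. Meessen and T. Ortín, *Supersymmetric solutions of N=2 d=4 sugra: the whole ungauged shebang*, hep-th/0606281.
4. M. M. Caldarelli and D. Klemm, hep-th/0307022.
5. S. L. Cacciatori, D. Klemm, D. S. Mansi and E. Zorzan, arXiv:0804.0009.
6. D. Klemm and E. Zorzan, *All null supersymmetric backgrounds of N=2, D=4 gauged supergravity coupled to abelian vector multiplets*, arXiv:0902.4186.
7. M. Hübscher, P. Meessen, T. Ortín and S. Vaulà, arXiv:0806.1477.
8. P. Meessen and T. Ortín, *Supersymmetric solutions to gauged N=2 d=4 sugra: the full timelike shebang*, arXiv:1204.0493.
9. A. Ceresole, G. Dall'Agata, R. Kallosh and A. Van Proeyen, hep-th/0104056.
10. U. Gran, J. Gutowski and G. Papadopoulos, arXiv:0802.1779; T. Ortín, arXiv:0802.1799.
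11. A. Achúcarro, A. Celi, M. Esole, J. Van den Bergh and A. Van Proeyen, hep-th/0511001.
12. B. de Wit, P. G. Lauwers and A. Van Proeyen, Nucl. Phys. B 255 (1985) 569.
13. L. Andrianopoli, M. Bertolini, A. Ceresole, R. D'Auria, S. Ferrara, P. Fré and T. Magri, hep-th/9605032.
14. B. de Wit, H. Samtleben and M. Trigiante, hep-th/0507289.
15. R. Penrose and W. Rindler, *Spinors and Space-Time*, Vol. 1, Cambridge University Press, 1984.
16. R. Kallosh and T. Ortín, hep-th/9306085; J. Bellorín and T. Ortín, hep-th/0501246.
17. B. Craps, F. Roose, W. Troost and A. Van Proeyen, hep-th/9703082.
18. P. A. Griffiths, Compositio Math. 50 (1983) 267.
19. B. R. Greene, A. Shapere, C. Vafa and S.-T. Yau, Nucl. Phys. B 337 (1990) 1; E. A. Bergshoeff, J. Hartong, M. Hübscher and T. Ortín, arXiv:0711.0857.
20. R. Hain, Duke Math. J. 61 (1990) 859.
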